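\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,times}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Definitionx}{Definition}

\newcommand{\prf}{\par\noindent{\sc Proof.}\quad}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title{Non-Classical Godeaux Surfaces and Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 By a theorem of Liedtke, a minimal surface of general type with
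 $\chi=K^2=1$ has $h^{01}=0$ unless the characteristic is $2$, $3$ or $5$.
 We give a short proof, whose main step is to remove the quadratic term
 from a cubic polynomial.
 It needs no form of Noether's inequality, no vanishing theorem, and no
 distinction between singular and supersingular surfaces.
 The classification in characteristic $5$ follows from the same lemmas.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

A complex minimal surface of general type with $\chi=K^2=1$ has
$p_g=h^{01}=0$.
This can fail in positive characteristic, as Miranda \cite{mir} showed by
an example in characteristic $5$.
We work over an algebraically closed field $k$ of characteristic $p\geq0$,
write $h^{01}=h^1(\OO_X)$, and use the terminology of \cite{lie}.

\begin{Definitionx}
 By a {\em numerical Godeaux surface} we mean a minimal surface $X$ of
 general type whose invariants $K_X^2$ and $\chi(\OO_X)$ both equal $1$.
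 It is {\em non-classical} if $H^1(\OO_X)\neq0$.
\end{Definitionx}

The purpose of this note is a simpler proof of the main theorem
of \cite{lie}.

\begin{Theoremx}[Liedtke]
 If $X$ is a non-classical Godeaux surface over $k$, then $p_g=h^{01}=1$
 and $p\in\{2,3,5\}$.
\end{Theoremx}

The original proof gets $h^{01}=1$ from Noether's inequality and from
inequalities of Ekedahl \cite{ek}.
It then treats separately the {\em singular} surfaces, where Frobenius is
bijective on $H^1(\OO_X)$, and the {\em supersingular} ones, where it is
zero.
In both cases Noether's inequality is applied to a cover of degree $p$.
In the second case this cover is inseparable and possibly non-normal, and
most of the work goes into proving the inequality for it
\cite[Proposition 2.3]{lie}.
That takes a case-by-case study of the canonical map, together with
Clifford's inequality and Ekedahl's vanishing theorem.
\medskip

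We keep the Euler characteristic count from that proof, but carry it out
on the affine line bundle defined by a class in $H^1(\OO_X)$.
If $5!\neq0$ in $k$, the count yields a quartic polynomial in the fibre
coordinate whose coefficients are canonical forms.
On the canonical curve $C$ it becomes a cubic.
Removing the quadratic term leaves two coefficients, and these are
functions on $C$ with poles of order $2$ and $3$ at a single point, which
is impossible in genus $2$.
There is one degenerate case.
In it, we do the same with the derivative of the quartic and find
$p_g\geq2$.

In characteristic $5$ the count yields only a cubic.
Together with its three derivatives, it provides the coordinates for the
following result \cite[Theorems 4.1 and 5.1]{lie}, which we also reprove.

\begin{Theoremx}[Liedtke]
 For $p=5$, the canonical model of a non-classical Godeaux surface $X$ is
 the quotient of a quintic in $\PP^3$ by a free linear action of
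 $G=\ZZ/5\ZZ$ or $G=\alpha_5$.
 The group scheme $\Pic^\tau(X)$ is the Cartier dual of $G$.
\end{Theoremx}

Several ingredients have precedents.
Our argument may be viewed as an infinitesimal counterpart of the use of
the curves in $|K+\sigma|$, for $\sigma$ a torsion class, by Miyaoka
\cite{miy} and Reid \cite{reid}; for their bound on the torsion in
characteristic $p\geq5$, see Kim \cite{kim}.
The cup product in Proposition \ref{genus} is the one used by Beauville
\cite{beau} to study paracanonical systems.
The bundles $\EE_n$ below are analogues of Atiyah's unipotent bundles
\cite{at}.
Functions corresponding to our $A$ and $B$ occur, over the complex numbers,
as the terms of order two and three in the deformations of divisors
constructed by Mendes Lopes, Pardini and Pirola \cite[Section 3]{mpp}.

\section{Numerical Godeaux surfaces}

In this section we describe the canonical curves on a surface with $K^2=1$.
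As a consequence, we obtain $p_g=h^{01}=1$ for non-classical Godeaux
surfaces in every characteristic.
\medskip

Let $X$ be a minimal surface of general type with $K_X^2=1$, and let $S$ be
its canonical model.
We recall from \cite{ar} that $S$ is a normal projective surface with at
worst rational double points, and that its dualising sheaf $\omega$ is
invertible, ample, and pulls back to $\omega_X$.
Thus $H^i(\OO_S)=H^i(\OO_X)$, and Serre duality on $S$ gives
$$
 h^0(\omega)=p_g,\qquad h^1(\omega)=h^{01},\qquad \chi(\omega)=\chi(\OO_X).
$$

\begin{Lemma}
 \label{curve}
 Let $C\subset S$ be the zero scheme of a non-zero section of $\omega$.
 \begin{enumerate}
  \item $C$ is an integral curve of arithmetic genus $2$.
   A non-zero section of $\omega|_C$ has exactly one zero.
   This zero is simple, and both $C$ and $S$ are smooth there.
  \item Let $P$ be a smooth point of $C$.
   Among the pole orders at $P$ of regular functions on $C\setminus\{P\}$,
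   the number $1$ does not occur, and $2$ and $3$ do not both occur.
 \end{enumerate}
 In particular, $h^0(\omega|_C)\leq1$.
\end{Lemma}

\prf
The ample sheaf $\omega$ has degree $1$ on $C$, so $C$ is irreducible and
generically reduced.
A Cartier divisor on a normal surface has no embedded points, so $C$ is
integral.
By adjunction, its arithmetic genus is $2$.
The zero scheme of a non-zero section of $\omega|_C$ has length one.
The section therefore generates the maximal ideal of $C$ at its zero.
Hence $C$ is smooth there, and so is $S$, because $C$ is Cartier.

Riemann--Roch gives $h^0(\OO_C(3P))=2$.
Functions with poles of order $2$ and $3$, together with the constant $1$,
would be three independent sections of this sheaf.
A function with a simple pole is excluded by taking its square and its cube.
Finally, if $\omega|_C$ has a non-zero section, then
$\omega|_C\cong\OO_C(P)$ for a smooth point $P$ by (1), and
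$h^0(\OO_C(P))=1$ by (2).
\qed\medskip

\begin{Proposition}
 \label{genus}
 If $h^{01}\neq0$, then $p_g\leq1$.
 In particular, a non-classical Godeaux surface has $p_g=h^{01}=1$.
\end{Proposition}

\prf
Multiplication by $s\in H^0(\omega)$ is a map $H^1(\OO_S)\to H^1(\omega)$
between two spaces of dimension $h^{01}>0$.
Its determinant is a homogeneous polynomial of degree $h^{01}$ in $s$.
If $p_g\geq2$, it vanishes at some $s\neq0$.
For the zero scheme $C$ of this $s$, the exact sequence
$$
 0\,\to\,H^0(\omega)/ks\,\to\,H^0(\omega|_C)\,\to\,H^1(\OO_S)
 \,\stackrel{s}{\to}\,H^1(\omega)
$$
gives $h^0(\omega|_C)\geq2$, contradicting Lemma \ref{curve}.
For the last assertion, note that $\chi(\OO_X)=1$ means $p_g=h^{01}$.
\qed\medskip

\begin{Remark}
 The first assertion does not assume $\chi(\OO_X)=1$.
 It thus also rules out surfaces with $K^2=1$, $p_g=2$ and $h^{01}=1$,
 which the proof of \cite[Proposition 3.4]{note} confines to
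 characteristic $2$.
\end{Remark}

\section{Non-classical Godeaux surfaces}

We now bound the characteristic.
Throughout this section $X$ is a non-classical Godeaux surface, and we
assume $p\neq2,3$.
By Proposition \ref{genus}, there is a unique canonical curve $C$ on $S$.
\medskip

Represent a non-zero class $\xi\in H^1(\OO_S)$ by a cocycle $(c_{ij})$ on an
affine open cover $(U_i)$.
Gluing the schemes $U_i\times\Aff^1$ by $z_i=z_j+c_{ij}$ gives an affine
line bundle $T\to S$.
A {\em coordinate} over an open subset of $S$ is a function $z$ on its
preimage in $T$ that is locally of the form $z_i+h$ with $h\in\OO_S$.
Since $\xi\neq0$, there is no coordinate over the whole of $S$.

Let $\EE_n$ be the locally free $\OO_S$-module of polynomials of degree at
most $n$ in a local coordinate, and put $\EE_{-1}=0$.
The leading coefficient identifies $\EE_n/\EE_{n-1}$ with $\OO_S$.
We call a global section of $\omega\otimes\EE_n$ that does not lie in
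$\omega\otimes\EE_{n-1}$ a {\em canonical polynomial of degree $n$}.
Its leading coefficient is a non-zero global section of $\omega$, and so has
zero scheme $C$.
Its other coefficients are local sections of $\omega$ that depend on $z$.
Differentiation with respect to $z$ does not depend on the choice of $z$.

\begin{Lemma}
 \label{count}
 If $n\geq1$ and $n!\neq0$ in $k$, then there is a canonical polynomial of
 degree $n-1$.
\end{Lemma}

\prf
Let $1\leq d\leq n$.
Since $z_i^d=z_j^d+d\,c_{ij}z_j^{d-1}+\cdots$, the sheaf $\EE_d/\EE_{d-2}$
is an extension of $\OO_S$ by $\OO_S$ with class $\pm d\cdot\xi\neq0$.
If a homomorphism $\EE_n\to\OO_S$ kills $\EE_{d-2}$, then it acts on
$\EE_{d-1}/\EE_{d-2}=\OO_S$ by a constant.
This constant is zero, as otherwise the extension would split.
By induction, the homomorphism kills $\EE_{n-1}$.
Hence $\Hom(\EE_n,\OO_S)=k$, and $h^2(\omega\otimes\EE_n)=1$ by Serre
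duality.

From $\chi(\omega\otimes\EE_n)=n+1$ we now get
$h^0(\omega\otimes\EE_n)\geq n$, whereas
$h^0(\omega\otimes\EE_{n-2})\leq(n-1)\,p_g=n-1$.
So there is a canonical polynomial of degree $n-1$ or $n$.
In the second case we take its derivative.
\qed\medskip

Next, let $Z$ be either $S$ or $C$, and let
$g=b_0z^3+3b_1z^2+3b_2z+b_3$ be a global section of
$(\omega\otimes\EE_3)|_Z$ with $b_0\neq0$.
Putting $u=b_1/b_0$ and $w=z+u$, we have
\begin{equation}
 \label{cubic}
 \frac{g}{b_0}\,=\,w^3-3Aw+B,\qquad
 A\,=\,u^2-\frac{b_2}{b_0},\qquad
 B\,=\,2u^3-3u\,\frac{b_2}{b_0}+\frac{b_3}{b_0}\,.
\end{equation}
Over the function field of $Z$, only one translate of $z$ removes the
quadratic term of $g$.
Hence $w$, $A$ and $B$ do not depend on $z$.
In particular, {\em $A$ and $B$ are rational functions on $Z$ that are
regular away from the zeros of $b_0$}.
We use this twice, first for $Z=S$ and then for $Z=C$.

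\begin{Lemma}
 \label{nozero}
 Let $g=a_0z^3+3a_1z^2+3a_2z+a_3$ be a canonical polynomial of degree $3$.
 Then
 \begin{enumerate}
  \item $a_1|_C$ is a non-zero global section of $\omega|_C$, and
  \item $a_0,a_1,a_2,a_3$ have no common zero.
 \end{enumerate}
\end{Lemma}

\prf
A change of coordinate alters $a_1$ by a multiple of $a_0$, so $a_1|_C$ is
globally defined.
If it were zero, then $w=z+a_1/a_0$ would be a coordinate over the whole of
$S$.
This proves (1).

Suppose that all $a_i$ vanish at a point $P$, and fix $z$ and a
trivialisation of $\omega$ near $P$.
By (1) and Lemma \ref{curve}, the surface $S$ is smooth at $P$, with local
parameters $a_0$ and $a_1$.
Let $\tilde S$ be the blow-up at $P$, let $E$ be the exceptional curve, and
let $\tilde C$ be the strict transform of $C$, so that $\tilde C^2=0$.
The function $u=a_1/a_0$ restricts to an affine parameter $t$ on
$E\cong\PP^1$, and $\tilde C$ meets $E$ transversally at $t=\infty$.
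Consider the restriction map
$$
 \rho\,:\,R:=H^0(\tilde S\setminus\tilde C,\,\OO_{\tilde S})
 \,\longrightarrow\,H^0(E\setminus\tilde C,\,\OO_E)\,=\,k[t].
$$
Since $a_2$ and $a_3$ lie in the ideal $(a_0,a_1)$, the quotients $a_2/a_0$
and $a_3/a_0$ are regular along $E\setminus\tilde C$ and restrict to
polynomials of degree at most $1$ in $t$.
By (\ref{cubic}), the functions $A$ and $B$ belong to $R$, and $\rho(A)$ and
$\rho(B)$ have degrees $2$ and $3$.

For $0\neq h\in R$, write ${\rm div}(h)=D-m\tilde C$, where $D$ is effective
and does not contain $\tilde C$.
Then $D\tilde C=m\tilde C^2=0$, so $D$ is disjoint from $\tilde C$.
Looking at the point $t=\infty$, we see that $\rho(h)$ is non-zero of
degree $m$.
In particular, $\rho$ is injective.
As $\tilde S$ is normal, $\rho(R)\cong R$ is integrally closed in its field
of fractions.
The degree of $k(t)$ over this field divides both $2$ and $3$, so the field
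is $k(t)$.
Since $t$ is integral over $k[\rho(A)]$, it follows that $t=\rho(h)$ for
some $h\in R$.
This $h$ has $m=1$, and so is a non-constant section of $\OO_S(C)$.
This contradicts $p_g=1$.
\qed\medskip

\begin{Theorem}
 \label{main}
 There is no non-classical Godeaux surface if $p=0$ or $p\geq7$.
\end{Theorem}

\prf
Otherwise, Lemma \ref{count} with $n=5$ gives a canonical polynomial
$$
 f\,=\,a_0z^4+4a_1z^3+6a_2z^2+4a_3z+a_4
$$
of degree $4$, and Lemma \ref{nozero} applies to
$f'/4=a_0z^3+3a_1z^2+3a_2z+a_3$.
In particular, $a_1|_C$ is non-zero.
By Lemma \ref{curve} it has exactly one zero $P$, which is simple.
We fix a coordinate $z$ near $P$.

The restriction $f|_C$ is a cubic, with
$$
 (b_0,\,b_1,\,b_2,\,b_3)\,=\,
 \bigl(4a_1,\;2a_2,\;\tfrac43a_3,\;a_4\bigr)\big|_C\,.
$$
Its functions $A$ and $B$ are regular on $C\setminus\{P\}$, and each
$b_i/b_0$ has at most a simple pole at $P$.
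If $a_2(P)\neq0$, then $u=b_1/b_0$ has a simple pole at $P$, and
(\ref{cubic}) shows that $A$ and $B$ have poles of order exactly $2$ and $3$.
If $a_2(P)=0$ and $a_3(P)\neq0$, then $A$ has a simple pole.
Lemma \ref{curve}(2) forbids both.
Hence $a_0,a_1,a_2,a_3$ all vanish at $P$, contradicting
Lemma \ref{nozero}(2).
\qed\medskip

Together with Proposition \ref{genus}, this proves the first theorem of the
introduction.

\begin{Remark}
 A reader who accepts the vanishing $H^1(\omega^{-1})=0$ for $p\neq2$
 \cite[Theorem II.1.7]{ek} can do without Lemma \ref{nozero}(2) here.
 Indeed, once $a_2(P)=0$ is known, $w=z+b_1/b_0$ trivialises $T$ over all
 of $C$.
 Then $\xi|_C=0$, so that $\xi$ comes from $H^1(\omega^{-1})$.
\end{Remark}

\section{Classification in characteristic $5$}

This section is not needed for Theorem \ref{main}.
We assume $p=5$, keep the notation of the previous section, and read off the
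quintic from Lemmas \ref{count} and \ref{nozero}.
\medskip

Since $h^{01}=1$, Frobenius maps $\xi$ to $\lambda\xi$ for some
$\lambda\in k$.
Thus $c_{ij}^5-\lambda c_{ij}=h_i-h_j$ with $h_i\in\OO_S(U_i)$, and the
equations $z_i^5-\lambda z_i=h_i$ define a closed subscheme $Y\subset T$.
The projection $\pi:Y\to S$ is a torsor under the subgroup scheme
$G=\{c^5=\lambda c\}$ of $\GG_a$.
We have $G\cong\ZZ/5\ZZ$ if $X$ is singular and $G=\alpha_5$ if $X$ is
supersingular, and $Y$ is the torsor over the canonical model considered
in \cite{lie}.

\begin{Theorem}
 \label{quintic}
 The scheme $Y$ is isomorphic to an integral quintic surface in $\PP^3$, in
 such a way that $G$ acts by linear transformations.
\end{Theorem}

\prf
Over $k(S)$, the polynomial $z_i^5-\lambda z_i-h_i$ is irreducible or has a
root.
As $S$ is normal, a root would give a section of $Y$, hence of $T$, over all
of $S$.
This is impossible, so the generic fibre of the flat morphism $\pi$ is
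integral, and so is $Y$.
Note that $\pi_\ast\OO_Y\cong\EE_4$.

Lemma \ref{count} with $n=4$ gives a canonical polynomial $g$ of degree $3$.
Then $g,g',g'',g'''$ are linearly independent sections of the ample sheaf
$\pi^\ast\omega$.
By Taylor's formula and Lemma \ref{nozero}(2), they have no common zero.
They therefore define a finite morphism $\varphi$ from $Y$ onto an integral
surface $W\subset\PP^3$ that is not a plane.
From $\deg\varphi\cdot\deg W=(\pi^\ast\omega)^2=5$ we conclude that $W$ is a
quintic.
For all $n$ we have
$$
 \chi(\pi^\ast\omega^{\otimes n})\,=\,5\,\chi(\omega^{\otimes n})
 \,=\,5+\tfrac52\,n(n-1)\,=\,\chi(\OO_W(n)).
$$
So the cokernel of the inclusion $\OO_W\to\varphi_\ast\OO_Y$ has Hilbert
polynomial zero, and $\varphi$ is an isomorphism.
Finally, $G$ acts by $z\mapsto z+c$, and by Taylor's formula this
substitution acts linearly on the span of $g,g',g'',g'''$.
\qed\medskip

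\begin{Corollary}
 We have $\Pic^\tau(X)=\Pic^0(X)\cong G^D$, which is $\mu_5$ if $X$ is
 singular and $\alpha_5$ if $X$ is supersingular.
\end{Corollary}

\prf
As $S$ has rational singularities, $\Pic^\tau(X)\cong\Pic^\tau(S)$.
By descent, the kernel of $\pi^\ast:\Pic(S)\to\Pic(Y)$ parametrises the
$G$-linearisations of $\OO_Y$.
Since $H^0(\OO_Y)=k$, it is the connected group scheme $G^D$,
cf.\ \cite{jen}.
So it suffices to show that $\Pic^\tau(Y)$ is trivial.

Its tangent space $H^1(\OO_Y)$ is zero, because $Y$ is a surface in $\PP^3$.
Suppose that $\MM\not\cong\OO_Y$ is a numerically trivial invertible sheaf.
Then $h^0(\MM)=0$ and $h^2(\MM(1))=h^0(\MM^{-1})=0$, so that
$h^0(\MM(1))\geq\chi(\OO_Y(1))=5$.
A general plane section $D$ of $Y$ is an integral curve of arithmetic genus
$6$, and $\MM(1)|_D$ has degree $5$ and at least $5$ independent sections.
This contradicts Clifford's inequality.
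\qed

\end{document}
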